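\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\X}{\mathsf X}
\newcommand{\sd}{\mathsf d}
\newcommand{\su}{\mathsf u}
\newcommand{\Wa}{\mathsf{Wa}}
\newcommand{\cW}{\mathsf c_{\mathsf W}}
\newcommand{\ctr}{\mathsf c_{\mathrm{tr}}}
\newcommand{\SEP}{\mathsf{SEP}}
\newcommand{\1}{\mathbf 1}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A weak-type converse to Charikar's theorem]{$L_1$-distortion of Wasserstein metrics: a weak-type converse to Charikar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

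\begin{abstract}
Charikar showed that the 1-Wasserstein space over a finite metric space embeds into $L_1$ with distortion $D$ whenever the ground space embeds into random dominating trees with expected stretch $D$. We prove a converse valid for every $n$-point metric space. If the Wasserstein space embeds into $L_1$ with distortion $D$, then the ground space embeds into a random dominating tree in which each pair is stretched by more than $t$ with probability $O(D(\log\log n)^2/t)$. No isoperimetric, spectral or doubling hypothesis is needed. For spaces of polylogarithmic aspect ratio, and for a range of concave costs, it follows that the $L_1$-distortion equals the optimal expected stretch up to a power of $\log\log n$. For vertex-transitive graphs of bounded degree we obtain expected stretch $O(D^4)$, with no dependence on $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

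\section{Introduction}

Fix a finite metric space $(\X,\sd)$. The 1-Wasserstein distance between two probability measures on $\X$ is the least value of $\int\sd\,d\gamma$ over their couplings $\gamma$. We denote the resulting metric space by $\Wa_1(\X)$ and its $L_1$-distortion by $\cW(\X)$. Thus $\cW(\X)$ is the infimum of $\Lip(f)\Lip(f^{-1})$ over injections $f\colon\Wa_1(\X)\to L_1$. This article asks what a bound on $\cW(\X)$ says about the geometry of $\X$.

The standard upper bound comes from trees. Let $\ctr(\X)$ be the infimum of those $\tau$ for which there is a random tree metric $\sd_T$ on $\X$ with $\sd_T\geq\sd$ and $\bE\,\sd_T(x,y)\leq\tau\sd(x,y)$ for all $x,y$ \cite{Bar96}. Charikar \cite{Cha02} observed that
\begin{equation}\label{eq:Charikar}
\cW(\X)\leq\ctr(\X),
\end{equation}
and $\ctr(\X)=O(\log|\X|)$ by \cite{FRT04}. Lower bounds have been found for particular families. Khot and Naor \cite{KN06} treated Hamming cubes. Naor and Schechtman \cite{NS07} treated planar grids by adapting an argument of Kislyakov \cite{Kis75}. Baudier, Gartland and Schlumprecht \cite{BGS23} extended that argument to graphs with matching isoperimetric and Lipschitz-spectral dimensions, which include the diamond graphs. Sharp bounds are now known for planar grids, diamond graphs and Laakso graphs \cite{GO26}, and for grids of every dimension \cite{GORY26}.

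In each of these families \eqref{eq:Charikar} is an equivalence. This led Gartland, Ostrovskii, Rabani and Young \cite[\S1.2]{GORY26} to ask whether there are ways of embedding $\Wa_1(\X)$ into $L_1$ that are genuinely different from random trees, and whether they can do better. Our main result is that every embedding produces a random tree of nearly the same quality, provided that the stretch is measured in weak $L_1$ rather than in $L_1$. We write $a\lesssim b$ when $a\leq Cb$ for a universal constant $C$, and we put
\[
\ell(n):=\log_2(2+\log_2 n).
\]

\begin{theoalpha}\label{thm:weak}
On every $n$-point metric space $(\X,\sd)$ there is a random ultrametric $\su\geq\sd$ such that, for all $x,y\in\X$ and $t>0$,
\[
\bP\big(\su(x,y)>t\,\sd(x,y)\big)\lesssim\frac{\ell(n)^2\,\cW(\X)}{t}.
\]
\end{theoalpha}

Ultrametrics are tree metrics. So a bound on the first moment of the stretch controls $\cW(\X)$, and $\cW(\X)$ controls every moment of order less than one. Weak-type stochastic embeddings into ultrametrics are also studied in \cite{GVZ26}. We deduce Theorem~\ref{thm:weak} from a statement about random partitions. All balls $B(x,r)$ below are closed.

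\begin{defi}[Separation modulus]
For $\Delta>0$, let $\SEP(\X,\Delta)$ be the least $\sigma$ for which some random partition of $\X$ into sets of diameter at most $\Delta$ separates each pair $x,y$ with probability at most $\sigma\sd(x,y)/\Delta$. Put $\SEP(\X):=\sup_{\Delta>0}\SEP(\X,\Delta)$.
\end{defi}

See \cite{Nao24} for the history of this parameter, and \cite{AM26} for recent work on its relation to stochastic embeddings. Let $N(R)$ be the largest cardinality of a subset of a ball of radius $R$ in $\X$ whose points are at mutual distances greater than $R/8$.

\begin{theoalpha}\label{thm:sep}
For every finite metric space $\X$ and every $\Delta>0$,
\[
\SEP(\X,\Delta)\lesssim\cW(\X)\sum_{i\geq1}\big(\tfrac34\big)^i\,\ell\big(N(R_i)\big)^2,\qquad R_i:=\big(\tfrac43\big)^i\tfrac{\Delta}{2}.
\]
In particular $\SEP(\X)\lesssim\ell(|\X|)^2\,\cW(\X)$. If $G$ is a connected graph of maximal degree $k$ and $\Delta\geq1$, then $\SEP(G,\Delta)\lesssim\log^2(2k\Delta)\,\cW(G)$.
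\end{theoalpha}

Graphs always carry their unweighted path metric. The \emph{aspect ratio} of $\X$ is its diameter divided by its least nonzero distance. In the following cases the tail bound can be turned into a bound on the expected stretch.

\begin{theoalpha}\label{thm:strong}
Let $(\X,\sd)$ have $n\geq2$ points.
\begin{enumerate}
\item If $\X$ has aspect ratio $\Phi$, then $\ctr(\X)\lesssim(1+\ln\Phi)\,\ell(n)^2\,\cW(\X)$.
\item If $\X$ is the Cartesian square of a connected graph, then $\ctr(\X)\lesssim\ell(n)^2\,\cW(\X)^2$.
\item Put $\gamma=1$ if $\X$ is isometric to a subset of a Hilbert space, and $\gamma=\frac12$ otherwise. For $0<\alpha<\gamma$,
\[
\cW(\X,\sd^\alpha)\leq\ctr(\X,\sd^\alpha)\lesssim\frac{\ell(n)^2}{\gamma-\alpha}\,\cW(\X,\sd^\alpha).
\]
\end{enumerate}
\end{theoalpha}

For instance, on graphs of polylogarithmic diameter no embedding can improve on random trees by more than $O((\log\log n)^3)$. For transport with a concave power cost on Euclidean point sets, the possible gain is $O_\alpha((\log\log n)^2)$. In the presence of symmetry the dependence on $n$ disappears.

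\begin{theoalpha}\label{thm:transitive}
Every finite connected vertex-transitive graph $G$ of degree $k\geq1$ satisfies
\[
\cW(G)\leq\ctr(G)\lesssim k^3\,\cW(G)^4 .
\]
\end{theoalpha}

\begin{rema}
The linear dependence on $\cW(\X)$ in Theorem~\ref{thm:sep} is optimal. In the cube $\{0,1\}^m$, the edge-isoperimetric inequality shows that a partition into sets of diameter at most $m/4$ cuts a constant fraction of the edges. Hence $\SEP\gtrsim m$, while $\cW\lesssim m$. Also, Theorem~\ref{thm:weak} cannot hold with the expectation of $\su$ in place of its tail, since a long path has $\cW=1$ but unbounded expected stretch in ultrametrics.
\end{rema}

\begin{rema}
These results do not settle the question of \cite{GORY26} in full. We do not prove that $\ctr(\X)$ is bounded by a function of $\cW(\X)$ for arbitrary $\X$. Nor do we prove that Theorem~\ref{thm:weak} holds with a function of $\cW(\X)$ alone on the right.
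\end{rema}

Like Kislyakov's argument, the proof begins by linearizing and dualizing. The Lipschitz-free space $\LF(\X)$ consists of the signed measures $\mu$ on $\X$ of total mass zero, normed by $\|\mu\|_{\LF}=\sup\{\int f\,d\mu:\Lip(f)\leq1\}$. By \cite[Lemma~3.1]{NS07}, in the general form recorded in \cite{BGS23,GO26},
\begin{equation}\label{eq:linear}
\cW(\X)=\inf\big\{\|T\|\,\|T^{-1}\| : N\in\mathbb N,\ T\colon\LF(\X)\to\ell_1^N\text{ linear and injective}\big\}.
\end{equation}
An embedding therefore gives a weighted family of subsets of $\X$, called cuts, such that every 1-Lipschitz function is a bounded combination of their indicators. Earlier work obtained a contradiction from such a family by means of a Sobolev inequality. Here the family is used to locate points.

Think of a measure $q$ as a guess for the position of an unknown point $x$, and call $\log(1/q(B(x,\rho)))$ its entropy. It is initially at most $\log n$. We show that, on learning which members of a small random family of cuts contain $x$, one can halve the entropy at the price of a slight increase in $\rho$. After about $\log\log n$ rounds the point has been located. Nearby points give the same answers with high probability, so the procedure defines a random partition.

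Section~\ref{sec:prelim} collects standard facts on cuts and partitions. Section~\ref{sec:entropy} contains the halving step. It tests the embedding on sparse random sets, as is done for grids in \cite{GORY26}, and extracts information from Bessel's inequality, in the spirit of Dor's theorem on $\ell_1$-sequences in $L_1$ \cite{Dor75}. Section~\ref{sec:sep} iterates this step, trading radius for entropy much as in Seymour's region growing \cite{Sey95}, and proves Theorems~\ref{thm:weak} and~\ref{thm:sep}. Concave costs are treated in Section~\ref{sec:concave} and vertex-transitive graphs in Section~\ref{sec:transitive}.

\section{Cuts and random partitions}\label{sec:prelim}

From now on $D:=2\cW(\X)$. The first lemma is the usual coarea decomposition.

\begin{lemm}[Cuts from an embedding]\label{lem:cuts}
There are weights $\lambda(A)\geq0$, indexed by the sets $A\subset\X$, with the following two properties. First,
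\begin{equation}\label{eq:cutLip}
\sum_A\lambda(A)\,|\1_A(x)-\1_A(y)|\leq D\,\sd(x,y)\qquad(x,y\in\X).
\end{equation}
Second, for every 1-Lipschitz $f\colon\X\to\mathbb R$ there are numbers $a_f(A)\in[-1,1]$ with
\begin{equation}\label{eq:rep}
f(x)-f(y)=\sum_A\lambda(A)\,a_f(A)\,\big(\1_A(x)-\1_A(y)\big)\qquad(x,y\in\X).
\end{equation}
Both properties persist if the weight of a set is transferred to its complement.
\end{lemm}

\begin{proof}
By \eqref{eq:linear} there are functions $f_1,\dots,f_N$ on $\X$ such that
\[
\|\mu\|_{\LF}\leq\sum_i\Big|\int f_i\,d\mu\Big|\leq D\|\mu\|_{\LF}\qquad(\mu\in\LF(\X)).
\]
For $A\neq\emptyset,\X$, let $\lambda(A)$ be the sum over $i$ of the Lebesgue measure of $\{s\in\mathbb R:\{f_i>s\}=A\}$. Put $\lambda(\emptyset)=\lambda(\X)=0$. The left side of \eqref{eq:cutLip} equals $\sum_i|f_i(x)-f_i(y)|$, which proves \eqref{eq:cutLip}. Since $\int f_i\,d\mu=\int_{\mathbb R}\mu(\{f_i>s\})\,ds$ for $\mu\in\LF(\X)$, we also have
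\begin{equation}\label{eq:lower}
\|\mu\|_{\LF}\leq\sum_A\lambda(A)|\mu(A)| .
\end{equation}
If $\Lip(f)\leq1$, then $(\lambda(A)\mu(A))_A\mapsto\int f\,d\mu$ is therefore a well-defined functional of norm at most one on a subspace of $\ell_1(2^{\X})$. A Hahn--Banach extension gives $a_f$, and $\mu=\delta_x-\delta_y$ gives \eqref{eq:rep}. Finally, \eqref{eq:cutLip} and \eqref{eq:lower} are unaffected by passing to complements.
\end{proof}

Next is the rounding procedure of Kleinberg and Tardos \cite{KT02}. Measures on $\X$ are identified with vectors in $\ell_1(\X)$, and are nonnegative from here on.

\begin{lemm}[Rounding]\label{lem:round}
Let $U\subset\X$, $0<r<r'$ and $c,M>0$. For each $x\in U$ let $p_x$ be a measure on $\X$ with $p_x(\X)\leq M$ and $p_x(B(x,r))\geq c$. Then there is a random partition of $U$ into sets, each contained in a ball of radius $r'$, that separates $x,y\in U$ with probability at most
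\[
\frac1c\Big(\|p_x-p_y\|_1+\frac{M\,\sd(x,y)}{r'-r}\Big).
\]
\end{lemm}

\begin{proof}
Let $\chi$ equal $1$ on $[0,r]$, equal $0$ on $[r',\infty)$, and be affine in between. Put $v_x(z)=p_x(z)\chi(\sd(x,z))$. Then $\|v_x\|_1\geq c$, and $\|v_x-v_y\|_1$ is at most the bracket above.

Draw independent uniform points $(z_i,s_i)$ from $\X\times(0,M]$. Assign $x$ to $z_i$, where $i$ is the first index with $s_i\leq v_x(z_i)$. The points assigned to $z$ lie in $B(z,r')$. The first sample under the graph of $\max(v_x,v_y)$ is uniformly distributed there. If it is also under the graph of $\min(v_x,v_y)$, then $x$ and $y$ are assigned to the same point. So they are separated with probability at most $\|v_x-v_y\|_1/c$.
\end{proof}

\begin{lemm}[Ultrametrics from partitions]\label{lem:ultra}
For $j\in\mathbb Z$, let $\mathcal P_j$ be a random partition of $\X$ into sets of diameter at most $2^j$. There is a random ultrametric $\su$, whose nonzero values are powers of $2$, such that $\sd\leq\su\leq2\diam\X$ and
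\begin{equation}\label{eq:ultra}
\bP\big(\su(x,y)=2^{j+1}\big)\leq\bP(\mathcal P_j\text{ separates }x,y).
\end{equation}
In particular, suppose that $\sigma\geq1$, that $\SEP(\X,\Delta)\leq\sigma$ for all $\Delta<\diam\X$, and that $\X$ has aspect ratio $\Phi$. Then $\su$ can be chosen so that
\begin{equation}\label{eq:tail}
\bP\big(\su(x,y)>s\big)\leq\frac{4\sigma\sd(x,y)}{s}\quad(s>0),\qquad\bE\,\su(x,y)\leq4\sigma(1+\ln\Phi)\,\sd(x,y).
\end{equation}
\end{lemm}

\begin{proof}
Replace $\mathcal P_j$ by $\{\X\}$ when $2^j\geq\diam\X$. For $x\neq y$ put $\su(x,y)=2^{j+1}$, where $j$ is the largest index such that $\mathcal P_j$ separates $x$ and $y$. This is a maximum of multiples of partition pseudometrics, hence an ultrametric. It dominates $\sd$ because $\mathcal P_{j+1}$ does not separate $x$ and $y$. Inequality \eqref{eq:ultra} is clear. Summing $\sigma\sd(x,y)2^{-j}$ over $2^{j+1}>s$ gives the first part of \eqref{eq:tail}. Integrating $\min\{1,4\sigma\sd(x,y)/s\}$ over $0<s\leq2\diam\X$ gives the second.
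\end{proof}

\section{An entropy version of Kislyakov's argument}\label{sec:entropy}

The coefficients $a_f$ in \eqref{eq:rep} need not depend linearly on $f$. We fix one choice for each $f$. Boundedness alone implies that, for a function built from many independent random points, each coefficient is influenced by only a few of them.

\begin{lemm}[Influences]\label{lem:influence}
Let $\pi$ be a measure on $\X$. Let $(N_z)_{z\in\X}$ be independent Poisson variables with means $\pi(z)$, and put $S=\{z:N_z\geq1\}$. For each $T\subset\supp\pi$ let $f_T$ be a 1-Lipschitz function on $\X$. For $z\in\supp\pi$ define $h_z=\bE[f_{S\cup\{z\}}-f_S]$. Then there are numbers $\alpha_z(A)\in[-2,2]$ such that
\begin{gather}
h_z(x)-h_z(y)=\sum_A\lambda(A)\,\alpha_z(A)\big(\1_A(x)-\1_A(y)\big)\qquad(x,y\in\X),\label{eq:hz}\\
\sum_{z\in\supp\pi}\pi(z)\,\alpha_z(A)^2\leq1\qquad(A\subset\X).\label{eq:Bessel}
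\end{gather}
\end{lemm}

\begin{proof}
Write $a_T$ for $a_{f_T}$, and put $\alpha_z(A)=\bE[a_{S\cup\{z\}}(A)-a_S(A)]$. Averaging \eqref{eq:rep} gives \eqref{eq:hz}.

A Poisson variable $N$ with mean $\nu$ satisfies $\bE[NF(N)]=\nu\,\bE F(N+1)$ for bounded $F$. Applying this to $N_z$, with the other variables fixed, gives
\[
\bE\Big[a_S(A)\,\frac{N_z-\pi(z)}{\sqrt{\pi(z)}}\Big]=\sqrt{\pi(z)}\,\alpha_z(A).
\]
The variables $(N_z-\pi(z))/\sqrt{\pi(z)}$ are orthonormal and $|a_S(A)|\leq1$. So \eqref{eq:Bessel} is Bessel's inequality.
\end{proof}

By \eqref{eq:Bessel}, each cut carries a measure of mass at most one. The next proposition says that, for many of the cuts containing $x$, this measure is a better guess for $x$ than the one we started with.

\begin{prop}[Improving a guess]\label{prop:step}
Let $o\in\X$, and suppose that $\lambda(A)=0$ whenever $o\in A$. Let $\rho,\eta,b>0$, and let $q$ be a measure supported in $\{z:\sd(z,o)\geq\rho+\eta\}$. There are measures $q_A$, for $A\subset\X$, supported in $\supp q$ and of mass at most one, with the following property. If $x\in B(o,1)$ satisfies
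\[
q(B(x,\rho))>0\quad\text{and}\quad q(B(x,\rho+\eta))\leq b,
\]
then the sets $A$ such that $x\in A$ and
\begin{equation}\label{eq:useful}
q_A(B(x,\rho))\geq\Big(\frac{\eta}{6D}\Big)^2\,\frac{q(B(x,\rho))}{b}
\end{equation}
have total $\lambda$-weight at least $\eta/12$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:influence} with $\pi=q/b$, with $f_\emptyset=0$, and with
\[
f_T(x)=\min\big\{\eta,\ (\rho+\eta-\sd(x,T))_+\big\}\qquad(T\neq\emptyset).
\]
Put $q_A(z)=\pi(z)\alpha_z(A)^2$. By \eqref{eq:Bessel} this measure has mass at most one.

Fix $x$ as in the statement and write $B=B(x,\rho)$. Let $z\in B\cap\supp q$. Then $f_{S\cup\{z\}}(x)=\eta$, while $f_S(x)\leq\eta$. Moreover $f_S(x)=0$ if $S$ misses $B(x,\rho+\eta)$, and this event has probability $\exp(-q(B(x,\rho+\eta))/b)\geq1/3$. Thus $h_z(x)\geq\eta/3$. Every $f_T$ vanishes at $o$, so $h_z(o)=0$. By \eqref{eq:hz},
\[
\sum_{A\ni x}\lambda(A)\,\alpha_z(A)\geq\frac\eta3 .
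\]
Average this over $z\in B$ with respect to $q$, and use the Cauchy--Schwarz inequality. We obtain
\[
\sum_{A\ni x}\lambda(A)\,g(A)\geq\frac\eta3,\qquad\text{where}\quad g(A):=\Big(\frac1{q(B)}\sum_{z\in B}q(z)\,\alpha_z(A)^2\Big)^{1/2}\leq2 .
\]
By \eqref{eq:cutLip}, $\sum_{A\ni x}\lambda(A)\leq D\sd(x,o)\leq D$. So the sets with $g(A)<\eta/(6D)$ contribute at most $\eta/6$ to the last sum. The other sets contribute at least $\eta/6$, and hence have total weight at least $\eta/12$. They satisfy \eqref{eq:useful}, because $q_A(B)=g(A)^2q(B)/b$.
\end{proof}

\section{Random partitions from embeddings}\label{sec:sep}

\begin{prop}[Shrinking a ball]\label{prop:shrink}
Let $U\subset B(o,R)$, where $o\in\X$ and $R>0$. There is a random partition of $U$ into sets, each contained in a ball of radius $3R/4$, such that
\[
\bP(x,y\text{ are separated})\lesssim\ell(N(R))^2\,D\,\frac{\sd(x,y)}R\qquad(x,y\in U).
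\]
\end{prop}

\begin{proof}
Rescaling the metric does not change $D$, so we assume $R=1$. By Lemma~\ref{lem:cuts} we may assume that $\lambda(A)=0$ whenever $o\in A$. Let $U^+=\{x\in U:\sd(x,o)>\frac12\}$. If $U^+$ is empty, the trivial partition works. Otherwise let $Y$ be a maximal subset of $U^+$ whose points are at mutual distances greater than $\frac18$. Let $q_0$ be the uniform probability measure on $Y$.

\smallskip\noindent\emph{Parameters.} Let $J$ be the least positive integer with $2^J\geq\log_2|Y|$. Then $J\lesssim\ell(N(1))$. Put
\[
\eta=\frac1{8J},\qquad\rho_j=\frac18+j\eta,\qquad t=\frac{36}\eta,\qquad M=8tD,\qquad\theta=\frac1{JM}\Big(\frac\eta{6D}\Big)^2 .
\]
Note that $\rho_J=\frac14$ and $\theta<1$. Define $m_0=1/|Y|$ and $m_{j+1}=\theta\sqrt{m_j}$. By induction $m_j\geq\theta^2|Y|^{-2^{-j}}$, so
\begin{equation}\label{eq:mJ}
m_J\geq\theta^2/2 .
\end{equation}

\smallskip\noindent\emph{The procedure.} Let $q$ be a measure on $Y$ and $0\leq j<J$. Proposition~\ref{prop:step} applies to $q$ with $\rho=\rho_j$ and $b=\sqrt{m_j}$. Denote the measures it provides by $q_A^{(j)}$. For a family $Z$ of subsets of $\X$, define
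\[
\Psi(q,Z)=q+\frac1{JM}\sum_{A\in Z}\sum_{j=0}^{J-1}q^{(j)}_A\quad\text{if }|Z|\leq M,\qquad\Psi(q,Z)=q\quad\text{otherwise}.
\]
This is a measure on $Y$. It dominates $q$, and its mass is at most $q(Y)+1$.

Let $\mathcal A_1,\dots,\mathcal A_{2J}$ be independent random families of subsets of $\X$. Each of them contains each set $A$ independently with probability $1-e^{-t\lambda(A)}$. For $x\in U$ put
\[
Z_i(x)=\{A\in\mathcal A_i:x\in A\},\qquad q^x_0=q_0,\qquad q^x_i=\Psi\big(q^x_{i-1},Z_i(x)\big),\qquad q^x=q^x_{2J}.
\]
Then $q^x$ has mass at most $2J+1$, and it depends on $x$ only through $Z_1(x),\dots,Z_{2J}(x)$. By \eqref{eq:cutLip},
\begin{equation}\label{eq:stable}
\bE|Z_i(x)|\leq tD\qquad\text{and}\qquad\bP(q^x\neq q^y)\leq2JtD\,\sd(x,y).
\end{equation}

\smallskip\noindent\emph{The procedure locates each point.} We claim that, for every $x\in U^+$,
\begin{equation}\label{eq:locate}
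\bP\big(q^x(B(x,\tfrac14))\geq\theta^2/2\big)\geq\tfrac12 .
\end{equation}
Let $L_i$ be the largest $j\in\{0,\dots,J\}$ with $q^x_i(B(x,\rho_j))\geq m_j$. The index $j=0$ always qualifies, by the maximality of $Y$. The sequence $(L_i)$ is nondecreasing.

Condition on $\mathcal A_1,\dots,\mathcal A_{i-1}$, and suppose that $L_{i-1}=j<J$. Then $q=q^x_{i-1}$ satisfies
\[
q(B(x,\rho_j))\geq m_j\qquad\text{and}\qquad q(B(x,\rho_j+\eta))<m_{j+1}\leq\sqrt{m_j}.
\]
By Proposition~\ref{prop:step}, the sets $A\ni x$ with
\[
q_A^{(j)}(B(x,\rho_j))\geq\Big(\frac\eta{6D}\Big)^2\sqrt{m_j}
\]
have total weight at least $\eta/12$. The probability that $Z_i(x)$ contains none of them is at most $e^{-t\eta/12}=e^{-3}$. The probability that $|Z_i(x)|>M$ is at most $\frac18$, by \eqref{eq:stable}. Outside these two events, $q^x_i(B(x,\rho_j))\geq\theta\sqrt{m_j}=m_{j+1}$, and therefore $L_i\geq j+1$.

Hence, for each $i$, the event $L_i=L_{i-1}<J$ has probability at most $\frac14$. The expected number of such indices $i$ is at most $J/2$. If $L_{2J}<J$, there are more than $J$ of them. So $\bP(L_{2J}=J)\geq\frac12$, and \eqref{eq:locate} follows from \eqref{eq:mJ}.

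\smallskip\noindent\emph{From guesses to a partition.} Put $\beta=4\ln\big(2(2J+1)/\theta^2\big)$, so that $\beta\lesssim\ln(2JD)$. For $x\in U$ define a random probability measure by
\[
g_x(z)=\frac{q^x(z)\,e^{-\beta\sd(x,z)}}{\sum_{w}q^x(w)\,e^{-\beta\sd(x,w)}} .
\]
On the event in \eqref{eq:locate}, the numerators sum to at least $\frac{\theta^2}2e^{-\beta/4}$ over $B(x,\frac14)$. Outside $B(x,\frac12)$ they sum to at most $(2J+1)e^{-\beta/2}$, which is the same number. So $g_x(B(x,\frac12))\geq\frac12$ on that event.

If $q^x=q^y$, then $g_y\geq e^{-2\beta\sd(x,y)}g_x$ pointwise, and hence $\|g_x-g_y\|_1\leq4\beta\,\sd(x,y)$. In any case $\|g_x-g_y\|_1\leq2$.

Now put $p_x=\bE g_x+\delta_o$, a measure of mass $2$. We have $p_x(B(x,\frac12))\geq\frac14$ for every $x\in U$. For $x\in U^+$ this follows from \eqref{eq:locate}, and for the other points from the term $\delta_o$. By \eqref{eq:stable},
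\[
\|p_x-p_y\|_1\leq(4\beta+4JtD)\,\sd(x,y)\lesssim J^2D\,\sd(x,y).
\]
Lemma~\ref{lem:round}, with $r=\frac12$ and $r'=\frac34$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Define $R_i$ for all $i\geq0$, and choose $I$ so that $\X$ is contained in a ball of radius $R_I$. Start with the trivial partition. For $i=I,I-1,\dots,1$, apply Proposition~\ref{prop:shrink} with $R=R_i$ to each current part, using fresh randomness. The final parts lie in balls of radius $R_0=\Delta/2$. The probability that $x$ and $y$ are separated at some stage is
\[
\lesssim D\,\sd(x,y)\sum_{i\geq1}\frac{\ell(N(R_i))^2}{R_i},
\]
which is the asserted bound. Always $N(R)\leq|\X|$. In a graph of maximal degree $k$ we have $N(R)\leq(k+1)^R$, so $\ell(N(R_i))\lesssim i+\log(2k\Delta)$ when $\Delta\geq1$. This gives the two special cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak} and of Theorem~\ref{thm:strong}(1),(2)]
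Theorem~\ref{thm:weak} and Theorem~\ref{thm:strong}(1) follow from Theorem~\ref{thm:sep} and \eqref{eq:tail}. For (2), let $\X$ be the Cartesian square of a graph of diameter $\Phi$. Then $\X$ has aspect ratio $2\Phi$ and contains the grid $\{0,\dots,\Phi\}^2$ isometrically. Gartland and Ostrovskii \cite{GO26} proved that this grid has $\cW\gtrsim\log(\Phi+1)$. So $1+\ln(2\Phi)\lesssim\cW(\X)$, and (2) follows from (1).
\end{proof}

\section{Concave costs}\label{sec:concave}

Let $\gamma$ be as in Theorem~\ref{thm:strong}(3). We use the following extension property. If $Y\subset\X$, $H$ is a Hilbert space, and $\xi\colon Y\to H$ satisfies $\|\xi_x-\xi_y\|\leq K\sd(x,y)^\gamma$, then $\xi$ extends to $\X$ with the same bound. For $\gamma=1$ this is Kirszbraun's theorem \cite{Kir34}, and for $\gamma=\frac12$ it is due to Minty \cite{Min70}. It allows us to smooth a random partition until its contributions to the stretch become summable over the scales.

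\begin{prop}\label{prop:snow}
If $|\X|\geq2$ and $0<\alpha<\gamma$, then $\ctr(\X,\sd^\alpha)\lesssim\frac{\gamma}{\gamma-\alpha}\,\SEP(\X,\sd^\alpha)$.
\end{prop}

\begin{proof}
Put $\sigma=\SEP(\X,\sd^\alpha)$. Then $\sigma\geq1$, as one sees by letting $\Delta$ increase to the distance between two fixed points. Balls and diameters in this proof refer to $\sd$.

Fix $r>0$. Take a random partition into sets of diameter at most $r$ that separates $x,y$ with probability at most $\sigma(\sd(x,y)/r)^\alpha$. Pick a representative in each part, and let $p_x$ be the law of the representative of the part containing $x$. Then $\xi_x=\sqrt{p_x}$ is a unit vector of $\ell_2(\X)$ supported in $B(x,r)$. With $\delta=r(32\sigma)^{-1/\alpha}$,
\[
\|\xi_x-\xi_y\|_2\leq\|p_x-p_y\|_1^{1/2}\leq\tfrac14\big(\sd(x,y)/\delta\big)^{\alpha/2}.
\]
Let $Y$ be a maximal subset of $\X$ with mutual distances greater than $\delta$. On $Y$ the exponent $\alpha/2$ may be raised to $\gamma$. So there is $\zeta\colon\X\to\ell_2(\X)$ that agrees with $\xi$ on $Y$ and satisfies
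\[
\|\zeta_x-\zeta_y\|_2\leq\tfrac14\big(\sd(x,y)/\delta\big)^\gamma\qquad(x,y\in\X).
\]
Every $x$ is within $\delta$ of $Y$, so $\|\zeta_x-\xi_x\|_2\leq\frac12$. Consequently the measures $p'_x=\zeta_x^2$ satisfy
\[
p'_x(\X)\leq\tfrac94,\qquad p'_x(B(x,r))\geq\tfrac14,\qquad\|p'_x-p'_y\|_1\leq3\|\zeta_x-\zeta_y\|_2 .
\]
Apply Lemma~\ref{lem:round} with $r'=2r$. We get a random partition into sets of diameter at most $4r$ that separates $x,y$ with probability at most $12(\sd(x,y)/\delta)^\gamma$. Here we used that $\sd(x,y)/r\leq(\sd(x,y)/\delta)^\gamma$ when $\sd(x,y)\leq\delta$. For larger distances the bound is trivial.

Do this with $(4r)^\alpha=2^j$ for each $j\in\mathbb Z$. Then $\delta^\alpha\geq2^j/(128\sigma)$. Apply Lemma~\ref{lem:ultra} to $(\X,\sd^\alpha)$. With $L=128\sigma\,\sd(x,y)^\alpha$ and $\kappa=\gamma/\alpha>1$, inequality \eqref{eq:ultra} gives
\[
\bE\,\su(x,y)\leq\sum_{j\in\mathbb Z}2^{j+1}\min\big\{1,\ 12(L/2^j)^\kappa\big\}\leq4L+\frac{24L}{1-2^{1-\kappa}}\lesssim\frac{\kappa}{\kappa-1}\,L .\qedhere
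\]
\end{proof}

Theorem~\ref{thm:strong}(3) follows from Proposition~\ref{prop:snow}, from Theorem~\ref{thm:sep} applied to $(\X,\sd^\alpha)$, and from \eqref{eq:Charikar}.

\section{Vertex-transitive graphs}\label{sec:transitive}

Let $G$ be a finite connected vertex-transitive graph with $n$ vertices, degree $k\geq1$ and diameter $\Phi$. Write $\partial A$ for the edge boundary of a set $A$ of vertices. For an integer $r\geq1$, let $V(r)$ be the cardinality of an \emph{open} ball of radius $r$. Put $r_i=101^i$, and let $m\geq0$ be the least integer such that
\begin{equation}\label{eq:m}
V(r_{m+1})<102\,V(r_m).
\end{equation}
Below the scale $r_m$ the volume grows faster than linearly. We show that each of these scales costs distortion, and that above $r_m$ the graph is a thickened cycle.

\subsection{Scales of superlinear growth}
The next proof combines Lemma~\ref{lem:influence} with the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC93}. The summation over scales is modelled on \cite{GO26,GORY26}.

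\begin{prop}\label{prop:scales}
We have $m\lesssim k\,\cW(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cuts} we may assume that $\lambda$ is carried by sets with $1\leq|A|\leq n/2$. Let $g$ be a uniformly random automorphism of $G$, so that $gu$ is uniformly distributed for each vertex $u$. Following a geodesic from $u$ to $v$, we find
\begin{equation}\label{eq:transport}
\bP\big(\1_A(gu)\neq\1_A(gv)\big)\leq\frac2n\min\big\{|A|,\ \sd(u,v)\,|\partial A|\big\}.
\end{equation}

Fix $i<m$ and put $r=r_i$. Since $V(r_{i+1})>V(r)$, there are vertices $u,v$ with $\sd(u,v)=r$. Apply Lemma~\ref{lem:influence} with $\pi(z)=1/V(r)$ for all $z$, with $f_\emptyset=0$, and with $f_T=(r-\sd(\cdot,T))_+$. The set $S$ misses a given open ball of radius $r$ with probability $1/e$. So $h_z(z)\geq r/e$, while $h_z(y)=0$ if $\sd(z,y)=r$. Use \eqref{eq:hz} with $x=z=gu$ and $y=gv$, and average over $g$:
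\[
\frac re\leq\sum_A\lambda(A)\,\bE\big[|\alpha_{gu}(A)|\,|\1_A(gu)-\1_A(gv)|\big].
\]
We have $|\alpha_{gu}(A)|\leq2$, and $\bE\,\alpha_{gu}(A)^2\leq V(r)/n$ by \eqref{eq:Bessel}. Put $\psi_i=V(r_i)/r_i$. Then \eqref{eq:transport} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:onescale}
\frac ne\leq\sum_A\lambda(A)\min\Big\{\frac{4|A|}{r_i},\ \sqrt{2\psi_i|\partial A|}\Big\}\qquad(0\leq i<m).
\end{equation}

We now sum the minimum over $i$ for a fixed set $A$. Let $R$ be the least integer with $V(R)\geq2|A|$, so that $2\leq R\leq\Phi+1$. If $gu\in A$, then at least half of the open ball of radius $R$ about $gu$ lies outside $A$. Averaging \eqref{eq:transport} over the $v$ with $\sd(u,v)<R$ therefore gives $|A|\leq4R|\partial A|$. Hence
\[
\sum_{i:\,r_i\geq R}\frac{|A|}{r_i}\leq8|\partial A| .
\]
Suppose next that $r_i\leq R-1$. Placing centres along a radial geodesic, we see that an open ball of radius $R-1$ contains at least $(R-1)/(3r_i)$ disjoint open balls of radius $r_i$. So
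\[
\psi_i\leq\frac{3V(R-1)}{R-1}\leq\frac{6|A|}{R-1}\leq48|\partial A| .
\]
Since $\psi_{i+1}\geq\frac{102}{101}\psi_i$ for $i<m$, the sum of $\sqrt{\psi_i|\partial A|}$ over the indices $i<m$ with $r_i<R$ is $\lesssim|\partial A|$.

Summing \eqref{eq:onescale} over $i<m$, and using \eqref{eq:cutLip} on each edge, we obtain
\[
mn\lesssim\sum_A\lambda(A)|\partial A|\leq Dkn/2 .\qedhere
\]
\end{proof}

\subsection{The graph at large scales}
The following lemma is an elementary instance of the principle that a transitive graph of linear growth resembles a circle; compare \cite{BFT17}.

\begin{lemm}\label{lem:cycle}
Let $r=r_m$. If $\Phi\geq200r$, then $G$ contains an isometric cycle $C$ such that every vertex is within distance $20r$ of $C$.
\end{lemm}

\begin{proof}
By transitivity, each vertex $x$ is the midpoint of a geodesic $(c_x(s))_{|s|\leq100r}$. The $101$ open balls of radius $r$ centred at the points $c_x(2ir)$, $|i|\leq50$, are disjoint. They lie in the open ball of radius $101r$ about $x$. By \eqref{eq:m} there is no room for one more. So
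\begin{equation}\label{eq:line}
\text{for every }z\in B(x,100r)\text{ there is }s(z)\text{ with }\sd\big(z,c_x(s(z))\big)\leq2r .
\end{equation}

Fix $x$, and put $h(z)=\sd(c_x(-100r),z)-100r$. For $z\in B(x,100r)$ we have $|h(z)-s(z)|\leq2r$, and hence $\sd(x,z)\leq|h(z)|+4r$. Let $E_0$ be the set of edges inside $B(x,100r)$ that join a vertex with $h=0$ to a vertex with $h=1$. All these edges lie in $B(x,5r)$, and exactly one of them is on $c_x$. Call a closed walk \emph{odd} if it uses edges of $E_0$ an odd number of times. A cycle of length at most $190r$ that meets $E_0$ stays in $B(x,100r)$, so it is not odd.

We claim that some cycle is odd. Otherwise $E_0=\partial S$ for a set $S$ with $|S|\leq n/2$. Exactly one endpoint $y$ of $c_x$ lies in $S$. The ball $B(y,5r)$ is connected and misses $B(x,5r)$, so it is contained in $S$. Let $g$ be an automorphism with $gx=y$. The edges of $gE_0$ lie in $B(y,5r)$, so $B(x,5r)$ is contained in $gS$ or in its complement. Let $T$ be the one of these two sets that misses $B(x,5r)$. Every vertex of $T$ is joined to $B(y,5r)$ by a path inside $T$, and this path uses no edge of $E_0$. So $T\subset S$. Since $S$ meets $B(x,5r)$, we get $|T|<|S|$. This is impossible, because $|T|$ equals $|S|$ or $n-|S|$.

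Let $C$ be a shortest odd cycle. Its length exceeds $190r$. It is isometric, since a shortcut would split it into two shorter closed walks, one of which is odd and so contains an odd cycle.

Finally, suppose that a vertex $z$ has $\sd(z,C)=20r$, and let $w\in C$ be nearest to it. Let $z_+$ and $z_-$ be the two points of $C$ at distance $20r$ from $w$. The points $z,z_+,z_-$ are at mutual distances at least $20r$. Apply \eqref{eq:line} at $w$. The three parameters have absolute values in $[18r,22r]$, and two of them have the same sign. The corresponding points are then within $8r$ of each other, a contradiction. As $G$ is connected, all vertices are within $20r$ of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Put $r=r_m$ and $\sigma=\max\{1,\sup_{\Delta\leq200r}\SEP(G,\Delta)\}$. For $\Delta<1$ the partition into singletons gives $\SEP(G,\Delta)\leq1$. So Theorem~\ref{thm:sep} and Proposition~\ref{prop:scales} give
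\[
\sigma\lesssim\big(m+\log(2k)\big)^2\,\cW(G)\lesssim k^2\,\cW(G)^3 .
\]
By Proposition~\ref{prop:scales} it now suffices to prove that $\ctr(G)\lesssim\sigma(1+m)$. If $\Phi<200r$, this follows from \eqref{eq:tail}.

Otherwise let $C$ be the cycle from Lemma~\ref{lem:cycle}. Take a random partition into sets of diameter at most $r$ that separates $x,y$ with probability at most $\sigma\sd(x,y)/r$. On each part, take the random ultrametric from \eqref{eq:tail}. It has expected stretch $\lesssim\sigma(1+m)$, and it is realized by a rooted tree of depth at most $r$. Choose a vertex of $C$ within $21r$ of all points of the part, and join the root to it by an edge of length $21r$. Finally, delete an independent uniformly random edge of $C$. The result is a random tree $T$, with metric $\sd_T$.

Pairs in the same part are handled by the ultrametric. Let $x,y$ lie in different parts, attached at $u,v\in C$. Let $d'$ be the distance from $u$ to $v$ in the path that remains of $C$. Then
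\[
\sd(x,y)\leq42r+d'\leq\sd_T(x,y)\leq44r+d' .
\]
Given the partition, $\bE\,d'\leq2\sd(u,v)\leq2\sd(x,y)+84r$. So this case contributes at most
\[
2\sd(x,y)+128r\cdot\frac{\sigma\sd(x,y)}{r}
\]
to $\bE\,\sd_T(x,y)$. Thus $\ctr(G)\lesssim\sigma(1+m)$. The first inequality of the theorem is \eqref{eq:Charikar}.
\end{proof}

\end{document}
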